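# Sharp well-posedness and smoothing for the flow of roots of polynomials under differentiation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study Steinerberger's equation $\partial_tu+\frac1\pi\partial_x\arctan(Hu/u)=0$ on the circle, for nonnegative data that are allowed to vanish. We prove that it is globally well posed in the nonnegative cone of $H^s$ if and only if $s<5/6$, with uniqueness among all nonnegative weak solutions. For any initial measure, $\partial_xu(t)\in L^{3/2,\infty}$ as soon as $t$ exceeds the mass of the largest atom. Both the exponent and the time are optimal. The main tool is a Boole-type inequality for sums of inverse squares.

## 1. Introduction

Let $\mathbb T=\mathbb R/2\pi\mathbb Z$. Let $H$ be the Hilbert transform, with multiplier $-i\operatorname{sgn}k$, and let $\Lambda=\partial_xH$. The equation
$$\partial_tu+\frac1\pi\,\partial_x\arctan\Big(\frac{Hu}{u}\Big)=0 \tag{1.1}$$
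was introduced by Steinerberger [12] to describe the roots of polynomials under repeated differentiation. It also appears in the work of Shlyakhtenko and Tao [11].

### Previous results

For strictly positive data, Granero-Belinchón [7] proved local existence in $H^2$ and global existence under a smallness condition. Kiselev and Tan [9] proved global well-posedness in $H^s$ for $s>3/2$.

Alazard, Lazar and Nguyen [1] constructed a global solution for $u_0\in H^{1/2}$ with $\inf u_0>0$. It satisfies an energy inequality and the bounds $\|u(t)\|_{\dot H^{1/2+s}}\lesssim t^{-s-\varepsilon}$. They proved uniqueness for data in $H^{1/2+a}$, $a>0$, and left uniqueness in $H^{1/2}$ open.

The most general well-posedness result is due to Bertucci and Pesce [4]. For every initial probability measure, they prove existence and uniqueness of a viscosity solution of the equation for the primitive of $u$. They also prove stability in the uniform norm of primitives. These theorems do not give Sobolev regularity of $u$.

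Kabluchko [8] identified the limiting distribution of roots as the free multiplicative convolution of the datum with a free unitary Poisson law. For free multiplicative convolutions, Belinschi, Bercovici and Ho [2] give a condition on the atoms that ensures a bounded density. Biane [5] proved Hölder regularity of exponent $1/3$ for free convolution with a semicircle law; see [10] for a PDE approach. Bercovici, Wang and Zhong [3] extended this type of regularity to convolution with freely infinitely divisible laws.

### Results

Let $\mathcal M$ be the set of nonzero finite nonnegative measures on $\mathbb T$. We identify a density with its measure and put $H^s_+=\mathcal M\cap H^s$. We use
$$\hat\mu(k)=\frac1{2\pi}\int e^{-ikx}d\mu,\qquad \|\mu\|_{\dot H^s}^2=2\pi\sum_{k\ne0}|k|^{2s}|\hat\mu(k)|^2 .$$
For $\mu\in\mathcal M$ and $z$ in the upper half-plane $\mathbb H$, set
$$f_\mu(z)=\hat\mu(0)+2\sum_{k\ge1}\hat\mu(k)e^{ikz}=\frac i{2\pi}\int_{\mathbb T}\cot\frac{z-\xi}2\,d\mu(\xi).$$
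Then $\operatorname{Re}f_\mu>0$. Almost everywhere on $\mathbb R$, $f_\mu$ has the finite nonzero boundary value $u+iH\mu$, where $u$ is the density of the absolutely continuous part of $\mu$. So the flux
$$\theta[\mu]=\arg f_\mu(\cdot+i0)=\arctan(H\mu/u)\in[-\tfrac\pi2,\tfrac\pi2]$$
is defined almost everywhere. It equals $\pm\pi/2$ where $u=0$.

A **weak solution** on $[0,T)$ is a weak-$*$ continuous curve $t\mapsto\mu_t\in\mathcal M$ such that $\partial_t\mu_t+\frac1\pi\partial_x\theta[\mu_t]=0$ in distributions. The solutions of [1, 7, 9] are weak solutions.

**Theorem 1 (sharp well-posedness).** Every $\mu_0\in\mathcal M$ generates a global weak solution $S_t\mu_0$. Every weak solution on $[0,T)$ with datum $\mu_0$ coincides with it. Moreover:

(a) If $s<5/6$, the map $(t,u_0)\mapsto S_tu_0$ is continuous from $[0,\infty)\times H^s_+$ to $H^s_+$, and
$$\sup_{t\ge0}\|S_tu_0\|_{\dot H^s}\le C_s\|u_0\|_{\dot H^s}.$$
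The constant depends only on $s$, and $C_s=1$ for $s\le1/2$.

(b) There is a real-analytic $u_0\ge0$, vanishing at a single point, such that $S_{1/2}u_0$ belongs neither to $H^{5/6}$ nor to $W^{1,3/2}$.

Hence (1.1) is globally well posed in $H^s_+$ if and only if $s<5/6$.

**Theorem 2 (sharp smoothing).** Let $\mu_0\in\mathcal M$, $f(t)=f_{S_t\mu_0}$ and $t_*=\max_x\mu_0(\{x\})$. For every $t>0$, the boundary function of $1/f(t)$ is absolutely continuous, and
$$\|\partial_x(1/f(t))\|_{L^{3/2,\infty}(\mathbb T)}\le C/t \tag{1.2}$$
with an absolute constant $C$. For $t>0$, the measure $S_t\mu_0$ has a bounded density $u(t)$ if and only if $t>t_*$. In that case
$$\|\partial_xu(t)\|_{L^{3/2,\infty}}+\|\Lambda u(t)\|_{L^{3/2,\infty}}\le \frac Ct\|f(t)\|_{L^\infty}^2<\infty. \tag{1.3}$$
In particular $u(t)\in C^{1/3}\cap W^{1,p}\cap H^s$ for all $p<3/2$ and $s<5/6$.

By Theorem 1(b), $L^{3/2,\infty}$ cannot be replaced by $L^{3/2}$, even for analytic data.

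**Theorem 3 (the critical space).** Let $u_0\in H^{1/2}_+$ and $u(t)=S_tu_0$.

(a) The set $\{(t,x):t>0,\ u(t,x)>0\}$ is open, $u$ is real-analytic on it, and for all $T>0$
$$\|u(T)\|_{\dot H^{1/2}}^2+\frac1\pi\int_0^T\!\!\int_{\{u>0\}}\frac{u\,\big((\partial_xu)^2+(\Lambda u)^2\big)}{u^2+(Hu)^2}\,dx\,dt=\|u_0\|_{\dot H^{1/2}}^2 .$$

(b) If $u_0\ge c_0>0$, then $u\ge c_0$ and, with an absolute constant $c>0$,
$$\|e^{r(t)\Lambda}u(t)\|_{\dot H^{1/2}}\le\|u_0\|_{\dot H^{1/2}},\qquad r(t)=\frac{c\,\tau}{\log(2+1/\tau)},\quad \tau=\frac{c_0t}{\|u_0\|_{H^{1/2}}^2}.$$
In particular $\|u(t)\|_{\dot H^{1/2+s}}\le(s/r(t))^s\|u_0\|_{\dot H^{1/2}}$ for $s>0$.

At $s=1/2$, these results remove the hypothesis $\inf u_0>0$ from the existence theorem of [1], answer its uniqueness question, and add continuous dependence. They also turn the energy inequality into an identity and replace the loss $t^{-\varepsilon}$ by a logarithm. Relative to [2, 3, 4, 8], the main new results are the sharp Sobolev range in Theorem 1 and the endpoint derivative bounds (1.2) and (1.3).

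### Method

Section 2 solves (1.1) by complex characteristics. The resulting formula is not new: it is the subordination formula for the convolution found in [8]. The conformal map is of the kind studied by Biane [5], and the method is standard for the complex Burgers equation (see, for example, [6]). Since it applies to every weak solution, it gives uniqueness.

The difficulty is that the derivative of the characteristic map can degenerate at many points and on many scales. Sections 3 and 4 give a scale-invariant bound on the set where this happens. Sections 5–8 prove the theorems.

We write $dA$ for area measure and $\Sigma=[0,2\pi)\times(0,\infty)$. Implicit constants are absolute unless stated otherwise.

## 2. Characteristics and uniqueness

Put $f_0=f_{\mu_0}$ and $g_0=1/(\pi f_0)$. The function $g_0$ is holomorphic and $2\pi$-periodic, with positive real part. It is therefore bounded on each half-plane $\operatorname{Im}w\ge\delta>0$. Define
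$$\Phi_t(w)=w-itg_0(w),\qquad \Omega_t=\{w\in\mathbb H:\operatorname{Im}\Phi_t(w)>0\}.$$
When $t>0$ is fixed we drop the index.

The Poisson representation of $t\operatorname{Re}g_0$ gives a nonzero periodic measure $\sigma\ge0$ on $\mathbb R$ such that
$$\operatorname{Im}\Phi(w)=(1-M(w))\operatorname{Im}w,\qquad \Phi'(w)=P(w),$$
where
$$M(w)=\int\frac{d\sigma(\xi)}{|w-\xi|^2},\qquad P(w)=1-\int\frac{d\sigma(\xi)}{(w-\xi)^2}. \tag{2.1}$$
Thus $\Omega=\{M<1\}$. The function $M(a+iy)$ is strictly decreasing in $y$, and tends to $0$ uniformly in $a$ as $y\to\infty$. We also have, using Cauchy–Schwarz for the second estimate,
$$|1-P|=t|g_0'|\le M,\qquad t|g_0(w)-g_0(w')|\le|w-w'|\sqrt{M(w)M(w')}. \tag{2.2}$$

**Lemma 4.** For any periodic holomorphic $g_0$ with positive real part, $\Phi_t$ maps $\Omega_t$ conformally onto $\mathbb H$.

*Proof.* By (2.2), $\Phi$ is injective on the nonempty open set $\Omega$, so its image is open. Suppose $\Phi(w_n)\to z\in\mathbb H$. Since $\operatorname{Im}w_n\ge\operatorname{Im}\Phi(w_n)$, the sequence $g_0(w_n)$ is bounded, and hence so is $w_n$. A subsequence converges to some $w\in\mathbb H$ with $\Phi(w)=z$. So the image is also closed in $\mathbb H$. ∎

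Let $\omega_t:\mathbb H\to\Omega_t$ be the inverse map. Then $\omega_t(z)$ is the only solution in $\mathbb H$ of $\Phi_t(w)=z$. It commutes with translation by $2\pi$ and satisfies $\operatorname{Im}\omega_t(z)\ge\operatorname{Im}z$. By the implicit function theorem it is smooth in $(t,z)\in[0,\infty)\times\mathbb H$, and
$$\partial_t\omega_t=i\,g_0(\omega_t)\,\omega_t'. \tag{2.3}$$

**Proposition 5.** On any interval $[0,T)$ there is exactly one weak solution $\mu_t=S_t\mu_0$ with datum $\mu_0$. It is given by
$$f_{\mu_t}=f_0\circ\omega_t. \tag{2.4}$$
The map $(t,\mu_0)\mapsto S_t\mu_0$ is weak-$*$ continuous.

*Proof.* Let $\mu_t$ be a weak-$*$ continuous curve in $\mathcal M$, and let $f(t,z)=f_{\mu_t}(z)$. Write $\log f=\sum_{k\ge0}c_k(t)e^{ikz}$. The coefficients $c_k$ are continuous. The bounded harmonic function $\arg f$ is the Poisson integral of $\theta[\mu_t]$, so $\widehat{\theta[\mu_t]}(k)=c_k/(2i)$ for $k\ge1$.

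The weak formulation is therefore equivalent to
$$\hat\mu_t(k)=\hat\mu_0(k)-\frac k{2\pi}\int_0^tc_k(t')\,dt'\qquad(k\ge0).$$
Summing the series, this holds if and only if $f$ is $C^1$ on $[0,T)\times\mathbb H$ and
$$\partial_tf=\frac i\pi\frac{\partial_zf}{f}. \tag{2.5}$$

*Existence.* The function $f_0\circ\omega_t$ is periodic, has positive real part, and tends to $\hat\mu_0(0)$ at $i\infty$. By Herglotz's theorem it equals $f_{\mu_t}$ for some $\mu_t\in\mathcal M$. This curve is weak-$*$ continuous, and (2.3) gives (2.5).

*Uniqueness.* For any weak solution, $g=1/(\pi f)$ satisfies $\partial_tg=ig\,\partial_zg$. Fix $t_1<T$ and $w\in\Omega_{t_1}$. Then $\Phi_t(w)\in\mathbb H$ for $0\le t\le t_1$. The function $h(t)=g(t,\Phi_t(w))-g_0(w)$ solves
$$h'=i\,\partial_zg(t,\Phi_t(w))\,h,\qquad h(0)=0 .$$
So $h(t_1)=0$. By Lemma 4, this is (2.4).

*Continuity.* Suppose $\mu_0^n\to\mu_0$ weak-$*$ in $\mathcal M$ and $t_n\to t$. Then $f_0^n\to f_0$ and $\Phi^n_{t_n}\to\Phi_t$ locally uniformly. Hurwitz's theorem gives $\omega^n_{t_n}(z)\to\omega_t(z)$. So the functions (2.4) converge pointwise, and the measures converge weak-$*$. ∎

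From now on $f(t,z)=f_0(\omega_t(z))$ and $g=1/(\pi f)$. Note that
$$g(t,z)=\frac{\omega_t(z)-z}{it}. \tag{2.6}$$

## 3. An inequality for sums of inverse squares

Boole's identity gives the distribution of $\sum m_j/(x-\xi_j)$, with $m_j>0$, independently of the positions of the poles. The next result controls the level sets of $\sum m_j/(x-\xi_j)^2$ with similar uniformity.

In Sections 3 and 4, $\sigma$ is any nonnegative measure on $\mathbb R$ with $\int(1+\xi^2)^{-1}d\sigma<\infty$.

**Proposition 6.** Let $c>0$, $P(w)=c-\int(w-\xi)^{-2}d\sigma(\xi)$ and $G=\{x\in\mathbb R\setminus\operatorname{supp}\sigma:P(x)>0\}$. For every $w\in\mathbb H$,
$$|P(w)|^{1/2}\int_G\frac{(\operatorname{Im}w)^2}{|x-w|^3}\,\frac{dx}{\sqrt{P(x)}}\le\pi .$$

*Proof.* By homogeneity take $c=1$. If $\sigma=0$, the left side equals $2$.

We first reduce to finitely supported $\sigma$. Partition $[-N,N)$ into intervals of length $1/N$. Move the mass of each interval to one of its points in $\operatorname{supp}\sigma$, and discard the mass outside $[-N,N)$. The resulting functions $P_N$ converge to $P$ on $\mathbb C\setminus\operatorname{supp}\sigma$, so Fatou's lemma gives the reduction.

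Now let $\sigma\ne0$ be finitely supported. Then $P$ is rational and strictly concave on each real interval free of atoms. It tends to $-\infty$ at the atoms and to $1$ at infinity. Hence $\mathbb R\setminus G$ is a union of intervals $I_j=[a_j,b_j]$ with
$$a_1<b_1<a_2<\dots<a_n<b_n,\qquad P(a_j)=P(b_j)=0 .$$
Every atom is interior to one of these intervals. For $q\in I_1\times\dots\times I_n$, set
$$R(w)=R_q(w)=\prod_{j=1}^n\frac{(w-q_j)^2}{(w-a_j)(w-b_j)} .$$
Then $R>0$ on $G$, and $R\le0$ on each $(a_j,b_j)$.

*Step 1: for $\xi\in(a_j,b_j)$ we have $(\xi-q_j)R'(\xi)\le0$.* Let $q_j<\xi<b_j$, and put $b_0=-\infty$. Regrouping the logarithmic derivative gives
$$\frac{R'(\xi)}{R(\xi)}=\sum_{k\le j}\Big(\frac2{\xi-q_k}-\frac1{\xi-a_k}-\frac1{\xi-b_{k-1}}\Big)+\sum_{k>j}\Big(\frac1{b_{k-1}-\xi}+\frac1{a_k-\xi}-\frac2{q_k-\xi}\Big)+\frac1{b_n-\xi}.$$
Each bracket is nonnegative because $b_{k-1}<a_k\le q_k$. Since $R(\xi)<0$, we get $R'(\xi)<0$. The case $\xi<q_j$ follows by reflection.

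*Step 2: choice of $q$.* The function $q\mapsto\int_{I_j}R_q'\,d\sigma$ is continuous. By Step 1 it is $\le0$ when $q_j=a_j$ and $\ge0$ when $q_j=b_j$. The Poincaré–Miranda theorem gives a point $q$ such that
$$\int_{I_j}R'\,d\sigma=0\qquad(1\le j\le n). \tag{3.1}$$

*Step 3: a positive representation of $PR$.* The rational function $PR$ tends to $1$ at infinity. It has no poles at the $a_j$ or $b_j$, because $P$ vanishes there. Its partial fraction expansion is therefore
$$P(w)R(w)=1-\int\Big(\frac{R(\xi)}{(w-\xi)^2}+\frac{R'(\xi)}{w-\xi}\Big)d\sigma(\xi).$$
By (3.1), on $I_j$ we may replace $1/(w-\xi)$ in the last term by
$$\frac1{w-\xi}-\frac1{w-q_j}=(\xi-q_j)\int_0^1\frac{dv}{(w-v\xi-(1-v)q_j)^2}.$$
At every atom $\xi\in I_j$ we have $-R(\xi)\ge0$ and $-(\xi-q_j)R'(\xi)\ge0$. Hence
$$P(w)R(w)=1+\int\frac{d\nu(\xi)}{(w-\xi)^2}$$
for a finite measure $\nu\ge0$ on $\bigcup I_j$.

Let $y=\operatorname{Im}w$. For real $x,\xi$ we have $y\le|x-w|$. We also have $y|x-\xi|\le|x-w||\xi-w|$, since the left side is twice the area of the triangle with vertices $x,\xi,w$. It follows that
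$$|P(w)R(w)|\le\frac{|x-w|^2}{y^2}\,P(x)R(x)\qquad(x\in G). \tag{3.2}$$

*Step 4: conclusion.* For $w\in\mathbb H$, the argument of $R(w)$ is the total angle subtended at $w$ by the intervals $[a_j,q_j]$, minus the total angle subtended by the intervals $[q_j,b_j]$. So $|\arg R|<\pi$. Thus $\operatorname{Re}\sqrt R$ is a positive harmonic function on $\mathbb H$, with boundary values $\sqrt{R(x)}$ on $G$. Therefore
$$\frac1\pi\int_G\frac y{|x-w|^2}\sqrt{R(x)}\,dx\le|R(w)|^{1/2}.$$
Insert the lower bound for $R(x)$ given by (3.2), and divide by $|R(w)|^{1/2}\neq0$. ∎

**Corollary 7.** Let $P$ be as in (2.1), $w_0=a_0+iy_0\in\mathbb H$ and $\lambda>0$. Then
$$|P(w_0)|^{1/2}\,\big|\{x\in\mathbb R\setminus\operatorname{supp}\sigma:\ |x-a_0|\le3y_0,\ |P(x)|\le\lambda\}\big|\lesssim y_0\lambda^{1/2}.$$

*Proof.* This is trivial if $|P(w_0)|\le4\lambda$. Otherwise apply Proposition 6 to $P+2\lambda$. This function lies in $[\lambda,3\lambda]$ on the set in question, and has modulus at least $|P(w_0)|/2$ at $w_0$. ∎

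## 4. A packing estimate

We now transfer Corollary 7 from the real line to $\Omega=\{w\in\mathbb H:M(w)<1\}$, with $M$ and $P$ as in (2.1).

**Lemma 8.** Let $w=a+iy\in\Omega$ and $J=[a-y,a+y]$.

(a) $1-M(w)\le|P(w)|$ and $\sigma(J)\le2y^2|P(w)|$.

(b) If $w'\in\mathbb H$ and $|w'-a|\le By$, then $|P(w')|\le C_B\,(y/\operatorname{Im}w')^2\,|P(w)|$.

(c) If $x\in\mathbb R$ and $|x-a|\le y/2$, then $\big|1-\int_{\mathbb R\setminus J}(x-\xi)^{-2}d\sigma(\xi)\big|\lesssim|P(w)|$.

*Proof.* Put $X=a-\xi$ and $Q=X^2+y^2$. Then
$$\operatorname{Re}P(w)=(1-M(w))+2\int\frac{y^2}{Q^2}d\sigma,\qquad \operatorname{Im}P(w)=2y\int\frac X{Q^2}d\sigma. \tag{4.1}$$
Both terms of $\operatorname{Re}P(w)$ are nonnegative, and $y^2/Q^2\ge1/(4y^2)$ on $J$. This gives (a).

For $|\zeta|\le By$, set $T(\xi)=Q^{-1}-2\zeta XQ^{-2}$. By (4.1),
$$\Big|1-\int T\,d\sigma\Big|\le(1+B)|P(w)| .$$
Direct computation gives
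$$\frac1{(X+\zeta)^2}-T=\frac{4\zeta^2X^2+(y^2-\zeta^2)(Q-2\zeta X)}{(X+\zeta)^2Q^2}.$$
The modulus of this expression is at most $C_B\dfrac{y^2}{Q^2}\cdot\dfrac Q{|X+\zeta|^2}$. Moreover $\int y^2Q^{-2}d\sigma\le|P(w)|/2$ by (4.1).

For (b), take $\zeta=w'-a$ and use
$$\frac{\sqrt Q}{|X+\zeta|}\le1+\frac{|w-w'|}{\operatorname{Im}w'}\le \frac{C_B\,y}{\operatorname{Im}w'}.$$
For (c), take $\zeta=x-a$. Off $J$ we have $Q/|X+\zeta|^2\le8$. On $J$ we have $|T|\le2/y^2$, so $\int_J|T|\,d\sigma\le4|P(w)|$ by (a). ∎

**Proposition 9 (packing).** Let $w_0=a_0+iy_0\in\Omega$ and $\lambda>0$. Let $E$ be the union of the intervals $(a-y,a+y)$ over all $a+iy\in\Omega$ such that
$$|a-a_0|\le2y_0,\qquad y\le2y_0,\qquad |P(a+iy)|\le\lambda .$$
Then $|E|\lesssim y_0\,(\lambda/|P(w_0)|)^{1/2}$.

*Proof.* Since $|E|\le8y_0$, we may assume that $\lambda/|P(w_0)|$ is smaller than a suitable absolute constant.

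By the Vitali covering lemma, there are finitely many admissible points $a_k+iy_k$, $k\ge1$, such that $|E|\lesssim\sum y_k$ and the concentric doubles $2J_k$ of $J_k=[a_k-y_k,a_k+y_k]$ are disjoint. Let $\tilde\sigma$ be the restriction of $\sigma$ to $\mathbb R\setminus\bigcup J_k$, and define $\tilde P$ from $\tilde\sigma$ by (2.1).

By Lemma 8(a),
$$|\tilde P(w_0)-P(w_0)|\le2\lambda y_0^{-2}\sum y_k^2\lesssim\lambda .$$
Hence $|\tilde P(w_0)|\ge|P(w_0)|/2$.

Let $U=\bigcup\frac12J_k$. This set has measure $\sum y_k$, misses $\operatorname{supp}\tilde\sigma$, and lies within $3y_0$ of $a_0$. For $x\in\frac12J_k$, apply Lemma 8(c) to $J_k$ and Lemma 8(a) to the other intervals. This gives
$$|\tilde P(x)|\lesssim\lambda(1+\Delta(x)),\qquad \Delta(x)=\sum_l\frac{y_l^2}{(x-a_l)^2}\mathbf 1_{\{x\notin2J_l\}} .$$
The Marcinkiewicz sum $\Delta$ has integral $\sum y_l=|U|$ over $\mathbb R$. So $\Delta\le2$, and hence $|\tilde P|\lesssim\lambda$, on at least half of $U$. Corollary 7, applied to $\tilde P$, gives $|U|\lesssim y_0(\lambda/|P(w_0)|)^{1/2}$. ∎

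## 5. Proof of Theorem 2

**The bound (1.2).** Fix $t,\eta>0$ and put $\alpha(x)=\operatorname{Re}\omega_t(x+i\eta)$. We have $\omega_t'=1/P(\omega_t)$, and $\operatorname{Re}P>0$ on $\Omega$. So $\alpha$ is an increasing diffeomorphism of $\mathbb R$ that commutes with translation by $2\pi$.

On $F=\{\alpha'>N\}$ we have $|P(\omega_t(x+i\eta))|<1/N$. Apply Proposition 9 with $\lambda=1/N$ and $w_0=iy_0$. Here $y_0\in2\pi\mathbb N$ is chosen so large that $M(w_0)\le1/2$ and the curve $\omega_t(\mathbb R+i\eta)$ lies below height $y_0$. Then $|P(w_0)|\ge1/2$ and $\alpha(F)\cap[-y_0,y_0]\subset E$.

So the periodic set $\alpha(F)$ has measure $\lesssim N^{-1/2}$ per period. Since $\alpha'>N$ on $F$,
$$|F\cap[0,2\pi)|\lesssim N^{-3/2}.$$
Thus $\operatorname{Re}\omega_t'(\cdot+i\eta)$ is bounded in $L^{3/2,\infty}(\mathbb T)$ by an absolute constant. The imaginary part is its Hilbert transform, and $H$ is bounded on $L^{3/2,\infty}$. By (2.6),
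$$\sup_{\eta>0}\|\partial_zg(t,\cdot+i\eta)\|_{L^{3/2,\infty}}\lesssim1/t .$$
In particular $\partial_zg(t,\cdot)$ lies in the Hardy space of exponent $1$. Hence $g(t,\cdot)$ extends continuously to $\overline{\mathbb H}$, and so does $\omega_t$. The boundary function of $g$ is absolutely continuous, and its derivative is the almost everywhere limit of $\partial_zg$. Fatou's lemma gives (1.2).

**The case $t>t_*$.** Put
$$K(r)=\sup_{\operatorname{Im}w\ge r}|f_0(w)|=\max_x|f_0(x+ir)| .$$
If $w\in\Omega$, the segment $[w,w+ir]$ lies in $\Omega$, where $|g_0'|\le1/t$. Therefore
$$\inf_{\mathbb H}|g(t,\cdot)|=\inf_\Omega|g_0|\ge\frac1{\pi K(r)}-\frac rt. \tag{5.1}$$
As $r\to0$, the kernel $\frac r2|\cot\frac{x+ir}2|$ is at most $1+o(1)$. It tends to zero uniformly outside any neighbourhood of $0$ in $\mathbb T$. Hence
$$\limsup_{r\to0}\pi rK(r)\le\lim_{\delta\to0}\sup_x\mu_0([x-\delta,x+\delta])=t_* .$$
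So the right side of (5.1) is positive for small $r$, and $f(t)$ is bounded and continuous on $\overline{\mathbb H}$. The identity
$$\partial_xu+i\Lambda u=\partial_xf=-\pi f^2\partial_xg$$
gives (1.3). The last assertion of the theorem follows from $\int_I|h|\lesssim|I|^{1/3}\|h\|_{L^{3/2,\infty}}$ and the embedding $W^{1,p}\subset H^{3/2-1/p}$ for $1<p<3/2$.

**The case $0<t\le t_*$.** Choose $x$ with $\mu_0(\{x\})=t_*$. For $y>0$,
$$\operatorname{Re}f_0(x+iy)\ge\frac{t_*}{2\pi}\coth\frac y2>\frac{t_*}{\pi y}.$$
Hence $t|g_0(x+iy)|<y$, so $x+iy\in\Omega_t$ for every $y>0$. By (2.4), $\operatorname{Re}f(t)$ is unbounded. Thus $S_t\mu_0$ has no bounded density. ∎

## 6. Proof of Theorem 1(a)

For a weight $\rho:(0,\infty)\to(0,\infty)$, put
$$\mathcal D_\rho(\mu)=\int_\Sigma|f_\mu'(z)|^2\rho(\operatorname{Im}z)\,dA=4\pi\sum_{k\neq0}k^2|\hat\mu(k)|^2\int_0^\infty e^{-2|k|y}\rho(y)\,dy. \tag{6.1}$$
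For $\rho=y^{1-2s}$ with $s<1$, this equals $2^{2s-1}\Gamma(2-2s)\|\mu\|_{\dot H^s}^2$. By (2.4), a conformal change of variables and periodicity,
$$\mathcal D_\rho(S_t\mu_0)=\int_{\Omega_t\cap\Sigma}|f_0'|^2\rho(\operatorname{Im}\Phi_t)\,dA. \tag{6.2}$$

**Proposition 10.**

(a) If $\rho$ is nondecreasing, then $\mathcal D_\rho(S_t\mu_0)\le\mathcal D_\rho(\mu_0)$.

(b) Suppose $\rho$ is nonincreasing and $y^\kappa\rho(y)$ is nondecreasing for some $\kappa<2/3$. Then $\mathcal D_\rho(S_t\mu_0)\le C_\kappa\mathcal D_\rho(\mu_0)$.

*Proof.* Part (a) follows from (6.2), because $\operatorname{Im}\Phi_t(w)\le\operatorname{Im}w$.

For (b), we may increase $\kappa$ so that $1/2<\kappa<2/3$. In this proof implicit constants depend only on $\kappa$.

*Setup.* Fix $t>0$. Choose $\ell\in2\pi\mathbb N$ so large that $M\le1/2$ for $\operatorname{Im}w\ge\ell$. By periodicity we may replace $\Sigma$ on both sides by $I_0\times(0,\infty)$, where $I_0=[0,\ell)$. Let
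$$\mathcal D=\int_{I_0\times(0,\infty)}|f_0'|^2\rho\,dA .$$
In the region $\operatorname{Im}w\ge2\ell$ we have $\operatorname{Im}\Phi\ge\frac12\operatorname{Im}w$. This region contributes at most $2\mathcal D$ to (6.2).

The remaining region is tiled by the squares $W_I=I\times[|I|,2|I|)$, where $I$ runs over the dyadic subintervals of $I_0$. Extend this grid periodically to $\mathbb R$, and put
$$e_I=\rho(|I|)\,|I|^2\sup_{W_I}|f_0'|^2 .$$
The $|I|/2$-neighbourhoods of the squares have bounded overlap, and $\rho\approx\rho(|I|)$ on each. The sub-mean value inequality and periodicity give
$$\sum_{I\subset I_0}e_I\lesssim\mathcal D. \tag{6.3}$$

Call $I\subset I_0$ *active* if $W_I$ meets $\Omega$. In that case choose $w_I\in W_I\cap\Omega$ and set $\lambda_I=|P(w_I)|>0$. The parent $\hat I$ of an active $I\ne I_0$ is active, because $M$ decreases with height. By Lemma 8(b), there is an absolute constant $C_0>1$ such that
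$$|P(v)|\le C_0\lambda_I\frac{|I|^2}{(\operatorname{Im}v)^2}\quad\text{if }|\operatorname{Re}(v-w_I)|\le10|I|\text{ and }0<\operatorname{Im}v\le4|I|. \tag{6.4}$$
In particular $|P|\le C_0\lambda_I$ on $W_I$, and $\lambda_{\hat I}\le C_0\lambda_I$. Applying Lemma 8(b) at an arbitrary point of $W_I\cap\Omega$, with $w'=w_I$, shows that $|P|\gtrsim\lambda_I$ on $W_I\cap\Omega$.

For active $I$, put $b_I=\rho(|I|)\,|I|^2\lambda_I^{-\kappa}$.

*Step 1: one square.* We claim that
$$\int_{W_I\cap\Omega}\rho(\operatorname{Im}\Phi)\,dA\lesssim b_I. \tag{6.5}$$
On $W_I\cap\Omega$ we have $\rho(\operatorname{Im}\Phi)\lesssim\rho(|I|)(|I|/\operatorname{Im}\Phi)^\kappa$. The map $\Phi$ is injective there, with Jacobian $\gtrsim\lambda_I^2$, and the image has diameter $\lesssim\lambda_I|I|$. The integral of $(\operatorname{Im}z)^{-\kappa}$ over a subset of $\mathbb H$ of diameter $d$ is $\lesssim d^{2-\kappa}$. Changing variables gives (6.5).

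*Step 2: all squares below a given one.* We claim that, for active $I$,
$$\sum_{J\subset I,\ J\text{ active}}b_J\lesssim b_I. \tag{6.6}$$
For $n,j\ge0$, let $N(n,j)$ be the number of active $J\subset I$ with $|J|=2^{-n}|I|$ and $\lambda_J\le2^{-j}\lambda_I$. Each such $J$ lies in the set $E$ of Proposition 9 for $w_0=w_I$ and $\lambda=2^{-j}\lambda_I$. Therefore
$$N(n,j)\lesssim2^{n-j/2}.$$
Since $N(n,j)$ is an integer, it vanishes for $j>2n+C$. Summing over the active $J\subset I$ of length $2^{-n}|I|$, we get
$$\sum_J(\lambda_I/\lambda_J)^\kappa\lesssim2^n+\sum_{0\le j\le2n+C}2^{n-j/2+\kappa j}\lesssim2^{2\kappa n}.$$
For these $J$ we also have $\rho(|J|)|J|^2\le2^{(\kappa-2)n}\rho(|I|)|I|^2$. So the left side of (6.6) is
$$\lesssim b_I\sum_{n\ge0}2^{(3\kappa-2)n}.$$
The series converges because $\kappa<2/3$.

*Step 3: reduction to roots.* Call an active interval $I$ *bad* if $\lambda_I\le1/(2C_0)$. The interval $I_0$ is not bad, since $\lambda_{I_0}\ge1/2$. By (6.5), an active interval that is not bad contributes $\lesssim e_I$ to (6.2). By (6.3), only the bad intervals remain.

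Put $L(w)=|w-\Phi(w)|=t|g_0(w)|$ and $L_I=L(w_I)$. On $\mathbb H$ we have
$$|f_0'|=\frac t\pi\frac{|1-P|}{L^2},\qquad L(w)\ge M(w)\operatorname{Im}w\ge|1-P(w)|\operatorname{Im}w. \tag{6.7}$$
By (2.2), $L$ is $1$-Lipschitz on $\Omega$.

If $I$ is bad, then $|P|\le1/2$ on $W_I$, so $L\ge|I|/2$ there. It follows that $L\approx L_I$ on $W_I\cap\Omega$. By (6.5) and (6.7), the contribution of $I$ to (6.2) is $\lesssim t^2b_IL_I^{-4}$.

Call a bad interval $I$ a *root* if its parent is not bad or if $L_I\le10|I|$. Given a bad interval $J$, let $I$ be the smallest root containing it. All dyadic intervals between $J$ and $I$ are bad.

We claim that $L_I\le3L_J$. Suppose $J\ne I$. The child $I'$ of $I$ that contains $J$ is bad and is not a root, so $L_{I'}>5|I|$. The points $w_J,w_{I'},w_I$ are within $3|I|$ of one another. Hence $L_J\ge2|I|$ and $L_I\le L_J+3|I|\le3L_J$.

By the claim and (6.6),
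$$\sum_{J\text{ bad}}t^2b_JL_J^{-4}\lesssim\sum_{I\text{ root}}t^2b_IL_I^{-4}. \tag{6.8}$$
If the parent of a root $I$ is not bad, then $\lambda_I\ge\lambda_{\hat I}/C_0\gtrsim1$. Also $|f_0'(w_I)|\gtrsim t/L_I^2$ by (6.7). So $t^2b_IL_I^{-4}\lesssim e_I$, and these roots contribute $\lesssim\mathcal D$ to (6.8).

*Step 4: roots with $L_I\le10|I|$.* For such a root we find a smaller square on which $f_0'$ is large. Put
$$z_I=\Phi(w_I),\qquad h=(2C_0\lambda_I)^{1/2}|I|\le|I|,\qquad v=\operatorname{Re}z_I+ih .$$
Then $|z_I-w_I|\le10|I|$. By Lemma 8(a), $\operatorname{Im}z_I\le2\lambda_I|I|\lesssim h$. By (6.4), $|P(v)|\le1/2$.

Integrate $\Phi'=P$ from $w_I$ to $v$, first horizontally and then vertically. By (6.4),
$$|\Phi(v)-z_I|\lesssim\lambda_I|I|+\lambda_I|I|^2/h\lesssim h .$$
Hence $L(v)\le|v-z_I|+|z_I-\Phi(v)|\lesssim h$. Now (6.7) gives $|f_0'(v)|\gtrsim t/h^2$.

Let $J$ be the interval of the grid with $v\in W_J$. Then
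$$|J|\le|I|,\qquad \operatorname{dist}(I,J)\le10|I|,\qquad \lambda_I\approx(|J|/|I|)^2,\qquad e_J\gtrsim t^2\rho(|J|)|J|^{-2}.$$
Since $L_I\ge|I|/2$ and $\rho(|I|)\le\rho(|J|)$,
$$t^2b_IL_I^{-4}\lesssim t^2\rho(|I|)|I|^{-2}\lambda_I^{-\kappa}\lesssim(|J|/|I|)^{2-2\kappa}e_J .$$
A given $J$ arises from a bounded number of intervals $I$ of each length $2^n|J|$. All the intervals $J$ lie in a bounded number of translates of $I_0$. Summing the geometric series and using (6.3), these roots also contribute $\lesssim\mathcal D$ to (6.8). ∎

**End of the proof of Theorem 1(a).** The norm estimate is Proposition 10 with $\rho=y^{1-2s}$. Use part (a) for $s\le1/2$, and part (b) with $\kappa=2s-1$ for $1/2<s<5/6$.

For continuity, consider the weights
$$\rho_\delta(y)=y^{1-2s}\min(1,\delta/y)^\beta .$$
If $s<1/2$, fix $0<\beta\le1-2s$. If $s\ge1/2$, fix $\beta>0$ with $2s-1+\beta<2/3$. In both cases Proposition 10 applies, with a constant independent of $\delta$. By (6.1),
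$$\sup_{t\ge0}\sum_{|k|\ge1/\delta}|k|^{2s}|\widehat{S_tu_0}(k)|^2\le C(s)\,\mathcal D_{\rho_\delta}(u_0).$$
The functionals $\mathcal D_{\rho_\delta}$ are continuous on $H^s_+$ and decrease pointwise to $0$ as $\delta\to0$. By Dini's theorem the convergence is uniform on compact sets.

Now let $u_0^n\to u_0$ in $H^s_+$ and $t_n\to t$. The high-frequency tails of $S_{t_n}u_0^n$ and $S_tu_0$ are uniformly small in $H^s$. Each Fourier coefficient converges, by Proposition 5. Hence $S_{t_n}u_0^n\to S_tu_0$ in $H^s$. ∎

## 7. Proof of Theorem 1(b)

Take
$$g_0(w)=3-4e^{iw}+e^{2iw}+\frac i4\Big(1-(1-e^{iw})^4\Big).$$
For real $x$,
$$\operatorname{Re}g_0(x)=(1-\cos x)^2(2+\sin2x).$$
So $\operatorname{Re}g_0>0$ on $\overline{\mathbb H}\setminus2\pi\mathbb Z$. Also $g_0(0)=i/4$ and $g_0(i\infty)=3$. Hence $f_0=1/(\pi g_0)$ is holomorphic near $\overline{\mathbb H}$. It equals $f_{u_0}$ for a real-analytic $u_0\ge0$ that vanishes only at $0\in\mathbb T$.

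Taylor expansion at $0$ gives
$$g_0(w)=\frac i4-2iw-\frac{2i}3w^3+O(w^4),\qquad \Phi_{1/2}(w)=\frac18-\frac{w^3}3+O(w^4).$$
Thus $iy\in\Omega_{1/2}$ for small $y>0$. By Section 5, $\omega_{1/2}$ is continuous on $\overline{\mathbb H}$, so $\omega_{1/2}(1/8)=0$. The identity $\Phi_{1/2}(\omega_{1/2}(x))=x$ then gives
$$|\omega_{1/2}(x)|\sim|3(x-\tfrac18)|^{1/3}\qquad(x\to\tfrac18).$$
Since $f_0'(0)\ne0$, there is $c>0$ such that
$$|f(\tfrac12,x)-f(\tfrac12,\tfrac18)|\sim c\,|x-\tfrac18|^{1/3}. \tag{7.1}$$

Both $H^{5/6}$ and $W^{1,3/2}$ embed continuously in $C^{1/3}$, and smooth functions are dense in both. So their elements have increments $o(|x-x'|^{1/3})$. Both spaces are preserved by $H$. If $u(1/2)$ belonged to either, then so would $f(1/2)=u(1/2)+iHu(1/2)$, contradicting (7.1). ∎

Since $\varepsilon u(t/\varepsilon,x)$ is again a solution, there are data, arbitrarily small in any given Sobolev norm, whose solutions leave $H^{5/6}$ in arbitrarily short time.

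## 8. Proof of Theorem 3

**Part (a).** Here $t_*=0$. By Section 5, for each $t>0$ the functions $f$, $g$ and $\omega_t$ are continuous on $\overline{\mathbb H}$. By (2.6), for real $x$,
$$\operatorname{Im}\omega_t(x)=t\gamma(t,x),\qquad \gamma=\operatorname{Re}g=\frac1\pi\frac u{u^2+(Hu)^2}.$$
Let $\mathcal O=\{(t,x)\in(0,\infty)\times\mathbb R:u(t,x)>0\}$. We claim that $(t,x)\mapsto\omega_t(x)$ is a bijection from $\mathcal O$ onto $\mathbb H$.

If $(t,x)\in\mathcal O$, then $w=\omega_t(x)$ lies in $\mathbb H$ and $\Phi_t(w)=x$. So $w$ determines $t=\operatorname{Im}w/\operatorname{Re}g_0(w)$, and then $x$.

Conversely, given $w\in\mathbb H$, define $t$ by this formula. Then $x=\Phi_t(w)$ is real, and $w+i\eta\in\Omega_t$ for all $\eta>0$. Letting $\eta\to0$ gives $\omega_t(x)=w$, and hence $(t,x)\in\mathcal O$. This proves the claim.

At such a point $M(w)=1$, so $\operatorname{Re}P(w)>0$ by the identity (4.1), which holds on all of $\mathbb H$. Apply the implicit function theorem to $\Phi_t(w)=x$. It shows that $\mathcal O$ is open and that $\omega_t(x)$ is real-analytic on $\mathcal O$. The same then holds for $u$.

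By (2.3), the Jacobian of $(x,t)\mapsto\omega_t(x)$ is $\gamma|\partial_x\omega_t|^2$. The image of $\mathcal O\cap\{t\le T\}$ is $\mathbb H\setminus\Omega_T$. By (6.2) with $\rho=1$,
$$\|u_0\|_{\dot H^{1/2}}^2-\|u(T)\|_{\dot H^{1/2}}^2=\int_{\Sigma\setminus\Omega_T}|f_0'|^2dA=\int_0^T\!\!\int_{\{u>0\}}\gamma\,|\partial_xf|^2dx\,dt .$$
Since $\partial_xf=\partial_xu+i\Lambda u$, this is the stated identity.

**Part (b).** We have $\operatorname{Re}f_0\ge c_0$, so $u\ge c_0$ by (2.4). Cauchy–Schwarz in the Fourier series of $f_0$ gives
$$K(r)^2\lesssim\|u_0\|_{H^{1/2}}^2\log(2+1/r).$$
So if $c$ is small enough, $r=r(t)$ satisfies $2\pi rK(r)^2<c_0t$. For $\operatorname{Im}w\ge r$ we then have
$$\operatorname{Re}g_0(w)\ge\frac{c_0}{\pi K(r)^2}>\frac{2r}t .$$
Therefore Lemma 4 applies to $\tilde g_0(w)=g_0(w+ir)-2r/t$. Let $\tilde\Phi_t$ and $\tilde\omega_t$ be the associated maps.

Since $\Phi_t(w+ir)=\tilde\Phi_t(w)-ir$, the map $z\mapsto ir+\tilde\omega_t(z+ir)$ extends $\omega_t$ injectively and holomorphically to $\{\operatorname{Im}z>-r\}$. The extension takes values in $\mathbb H$ and commutes with translation by $2\pi$. Consequently
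$$\|e^{r\Lambda}u(t)\|_{\dot H^{1/2}}^2=\int_{[0,2\pi)\times(-r,\infty)}|\partial_zf(t,z)|^2dA\le\int_\Sigma|f_0'|^2dA=\|u_0\|_{\dot H^{1/2}}^2 .$$
The Sobolev bounds follow from $|k|^se^{-r|k|}\le(s/r)^s$. ∎

**Remark.** The April 2021 arXiv statement of [1, Theorem 1.1] also lists the unweighted property $u\in L^2((0,\infty);\dot H^1)$. We omit it because it can fail.

Let $\varphi$ map the unit disc conformally onto $D=\{a+ib:1<a<1+(1+b^2)^{-1}\}$, with $\varphi(0)$ real. Take $f_0(w)=\varphi(e^{iw})$. Then $1\le u_0\le2$ and $\|u_0\|_{\dot H^{1/2}}^2=|D|=\pi$. The change of variables in part (a) gives
$$2\int_0^\infty\|u(t)\|_{\dot H^1}^2dt=\int_\Sigma\frac{|f_0'|^2}{\operatorname{Re}g_0}\,dA=\pi\int_D\frac{a^2+b^2}a\,da\,db=\infty .$$

## References

1. T. Alazard, O. Lazar, Q.-H. Nguyen, *On the dynamics of the roots of polynomials under differentiation*, J. Math. Pures Appl. (2022); arXiv:2104.06921.
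2. S. T. Belinschi, H. Bercovici, C.-W. Ho, *Regularity for free multiplicative convolution on the unit circle*, arXiv:2205.07114.
3. H. Bercovici, J.-C. Wang, P. Zhong, *Superconvergence and regularity of densities in free probability*, arXiv:2010.01248.
4. C. Bertucci, V. Pesce, *Improved well-posedness for the limit flow of differentiation of roots of polynomials*, arXiv:2602.06826.
5. P. Biane, *On the free convolution with a semi-circular distribution*, Indiana Univ. Math. J. 46 (1997), 705–718.
6. Y. Gao, Y. Gao, J.-G. Liu, *Large time behavior, bi-Hamiltonian structure and kinetic formulation for complex Burgers equation*, arXiv:1812.09699.
7. R. Granero-Belinchón, *On a nonlocal differential equation describing roots of polynomials under differentiation*, Commun. Math. Sci. 18 (2020).
8. Z. Kabluchko, *Repeated differentiation and free unitary Poisson process*, arXiv:2112.14729.
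9. A. Kiselev, C. Tan, *The flow of polynomial roots under differentiation*, arXiv:2012.09080.
10. V. Pesce, *Regularity of solutions of the Dyson equation and applications*, arXiv:2605.26968.
11. D. Shlyakhtenko, T. Tao, *Fractional free convolution powers*, Indiana Univ. Math. J. 71 (2022).
12. S. Steinerberger, *A nonlocal transport equation describing roots of polynomials under differentiation*, Proc. Amer. Math. Soc. 147 (2019).
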